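\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Logarithmic bounds for Roth's theorem via reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that a subset of $\{1,\ldots,N\}$ without three-term progressions has size $O(N(\log\log N)^2/\log N)$, together with the corresponding counting result in every finite abelian group of odd order. The proof needs only Parseval's identity, Jensen's inequality and the pigeonhole principle. It uses no almost-periodicity, no form of Chang's lemma and no regular Bohr sets.
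\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the following form of Roth's theorem.

\begin{theorem}\label{thm:roth}
If $N\geq 3$ and $A\subseteq\{1,\ldots,N\}$ contains no non-trivial three-term arithmetic progression, then
\[ \abs{A}\ll \frac{(\log\log N)^2}{\log N}\,N. \]
\end{theorem}

Roth's original bound \cite{Ro53} was $N/\log\log N$. Heath-Brown \cite{He87} and Szemer\'edi \cite{Sz90} saved a power of $\log N$, and Bourgain \cite{Bo99,Bo08} raised that power by working in regular Bohr sets. The bound $N/(\log N)^{1-o(1)}$ is due to Sanders \cite{Sa11}, who used the almost-periodicity method of Croot and Sisask \cite{CS10}. Bloom \cite{Bl16} and Schoen \cite{Sc21} reduced the power of $\log\log N$ in it to $4$ and $3+o(1)$ by studying the structure of large spectra. Bloom and Sisask \cite{BS19} found a more direct route from almost-periodicity to a logarithmic bound, and later passed that bound \cite{BS20}. Kelley and Meka \cite{KM23} then obtained the far stronger estimate $N\exp(-(\log N)^c)$; see \cite{BS23} for a simplified account and \cite{BS23b,Ra26} for improvements.

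What we offer is therefore a new proof, and not a new bound. The simplest earlier proofs that we know to reach logarithmic strength are those of \cite{BS19} and \cite{BS23}. Both rest on $L^p$-almost-periodicity, a local version of Chang's lemma \cite{Ch02}, and the regularity theory of Bohr sets, and the second needs unbalancing and sifting as well. Fei's recent treatment of almost-periodicity \cite{Fe26} retains random sampling and Chang's lemma, while Lewko's elementary argument \cite{Le26} gives a doubly logarithmic bound. Here all of this machinery is replaced by two lemmas, each proved in a paragraph. The complete proof is contained in Sections \ref{sec:smooth} and \ref{sec:main}.

Several of its ingredients are borrowed. We take the passage to two scales from Bourgain \cite{Bo99}, and from \cite{BS19} the idea of getting a density increment from the positivity of $(1-f)*(1-f)$. Our inner iteration is a weighted form of Meshulam's \cite{Me95}. Running such an iteration on a set where a convolution is small goes back to work of Green \cite{Gr02} and Sanders \cite{Sa08} on progressions in sumsets. Bourgain \cite{Bo08} (see also \cite{Sa07}) used Riesz products to make several increments for the price of one narrowing of a Bohr set, and Lee \cite{Le17} built Riesz products by an entropy argument to reprove the lemmas of Chang and Bloom. Exponentially decaying substitutes for Bohr sets appear in work of Green \cite{Gr05}, following Tao. The point that we believe to be new is that all the small increments can be made by reweighting the \emph{midpoint} of the progression alone, with no change of scale between them.

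\section{Notation, the counting theorem, and a sketch of the proof}

\subsection*{Notation}
Throughout, $G$ is a finite abelian group of odd order and $\Ghat$ is its group of characters. We write $x/2$ for the unique $y$ with $2y=x$. For $f,g:G\to\R$ we put
\[ f*g(x)=\sum_y f(y)g(x-y),\qquad \langle f,g\rangle=\sum_x f(x)g(x),\qquad \widehat f(\gamma)=\sum_x f(x)\overline{\gamma(x)}. \]
A \emph{probability measure} is a non-negative function $\nu$ on $G$ with sum $1$. We write $\nu(S)=\sum_{x\in S}\nu(x)$, and $\nu_S=1_S\nu/\nu(S)$ for $\nu$ conditioned on $S$. The number of three-term progressions in $A$, trivial ones included, is
\[ T(A)=\sum_{y\in A}1_A*1_A(2y). \]
The letter $C$ and the constants implied by $\ll$ and $O(\cdot)$ are absolute.

Fourier inversion gives $u*u(2y)=\E_{\gamma\in\Ghat}\,\widehat u(\gamma)^2\gamma^2(y)$. By Parseval's identity, it follows that for all $u,\sigma:G\to\R$,
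\begin{equation}\label{eq:parseval}
\Big\lvert\sum_y u*u(2y)\,\sigma(y)\Big\rvert\leq \norm{\widehat\sigma}_\infty\sum_x u(x)^2 .
\end{equation}
This is all the Fourier analysis that we need.

\subsection*{The counting theorem}
We prove the main theorem of \cite{BS19} in the following slightly sharper form.

\begin{theorem}\label{thm:count}
Let $G$ be a finite abelian group of odd order, and suppose that $A\subseteq G$ has $\abs{A}=\alpha\abs{G}>0$. Then
\[ T(A)\geq \exp\big(-C\alpha^{-1}\log^2(2/\alpha)\big)\abs{G}^2. \]
Consequently, if $\abs{G}\geq3$ and $A$ has no non-trivial three-term progression, then $\alpha\ll(\log\log\abs{G})^2/\log\abs{G}$.
\end{theorem}

The second assertion follows from the first because in that case $T(A)=\abs{A}\leq\abs{G}$. Theorem \ref{thm:roth} follows on reducing $A$ modulo $2N+1$, which creates no new progressions.

\subsection*{Sketch of the proof}
Put $M=\frac98\alpha$ and $u=M-1_A$. If $A$ has few progressions, then $u*u(2y)$ is substantially negative for all $y$ in a large subset $S$ of $A$. Start with a slowly varying probability measure $\nu$. Whenever $\nu_S$ and $\nu$ differ by more than $\alpha/8$ at some Fourier coefficient, we multiply $\nu$ by a factor $2+\operatorname{Re}(\omega\gamma)$ that favours $S$. After $O(1/\alpha)$ such steps, either the mass of $S$ has doubled, which is a density increment, or $\nu_S$ and $\nu$ have nearly the same Fourier coefficients.

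In the second case, \eqref{eq:parseval} shows that $u*u(2y)$ has negative average under $\nu$ itself. Since $\nu$ varies slowly, this stays true when $u$ is replaced by a smoothed copy $v$. But $v*v$ can be negative only if $v$ is negative somewhere, and there $A$ has local density greater than $M$. In both cases the density has grown by a constant factor, at the cost of $O(1/\alpha)$ characters and a bounded number of changes of scale.

\section{The finite field model}

We first carry out this plan where subspaces are available. Nothing later depends on this section.

\begin{proposition}
Let $G=\F_p^n$ with $p$ an odd prime, and let $A\subseteq G$ have density $\alpha>0$. If $T(A)\leq\frac18\alpha^3\abs{G}^2$, then $A$ has density at least $\frac98\alpha$ on some affine subspace of codimension $O(1/\alpha)$.
\end{proposition}

\begin{proof}
With $M=\frac98\alpha$ and $u=M-1_A$ we have $\sum u^2\leq M\abs{G}$ and $u*u=1_A*1_A-\frac79M^2\abs{G}$. By Markov's inequality there is a set $S\subseteq A$ with $\abs{S}\geq\frac34\abs{A}$ on which $u*u(2y)\leq-\frac14M^2\abs{G}$.

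Write $\mu_X$ for the uniform probability measure on $X$, and start with $U=G$. If $\mu_{S\cap U}$ and $\mu_U$ differ by more than $\alpha/8$ at a character $\gamma$, then on some level set of $\gamma$ in $U$ the density of $S$ is larger by a factor $1+\alpha/16$. Replace $U$ by this level set and repeat. Within $O(1/\alpha)$ steps either the density of $S$ doubles, and we are done, or the process stops at a coset $U=y_0+V$. In the latter case put $v=u*\mu_V$. By \eqref{eq:parseval},
\[ v*v(2y_0)=\sum_y u*u(2y)\mu_U(y)\leq\big(-\tfrac14+\tfrac19\big)M^2\abs{G}<0. \]
So $v$ takes a negative value, and $A$ has density greater than $M$ on a coset of $V$.
\end{proof}

\section{Smooth measures and reweighting}\label{sec:smooth}

In a general group we replace affine subspaces by measures whose logarithm is Lipschitz. For non-empty $\Gamma\subseteq\Ghat$ let
\[ \norm{x}_\Gamma=\max_{\gamma\in\Gamma}\abs{\gamma(x)-1}, \]
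so that $\norm{-x}_\Gamma=\norm{x}_\Gamma$ and $\norm{x+y}_\Gamma\leq\norm{x}_\Gamma+\norm{y}_\Gamma$.

\begin{defn}[Smoothness]
A function $w:G\to(0,\infty)$ is \emph{$(\Gamma,L)$-smooth} if
\[ e^{-L\norm{t}_\Gamma}w(x)\leq w(x+t)\leq e^{L\norm{t}_\Gamma}w(x)\qquad\text{for all }x,t\in G. \]
\end{defn}

Each of the two inequalities implies the other. Smoothness is preserved by translating $w$, by multiplying it by a positive constant, and by enlarging $\Gamma$ or $L$. The product of a $(\Gamma,L)$-smooth and a $(\Gamma',L')$-smooth function is $(\Gamma\cup\Gamma',L+L')$-smooth. The basic example of a $(\Gamma,R)$-smooth probability measure is
\[ \beta_{\Gamma,R}(x)=\frac{e^{-R\norm{x}_\Gamma}}{Z_{\Gamma,R}},\qquad\text{where}\qquad Z_{\Gamma,R}=\sum_x e^{-R\norm{x}_\Gamma}. \]

\begin{lemma}[Size and concentration]\label{lem:bump}
Let $1\leq\abs{\Gamma}\leq d$ and $R\geq20$, and write $\beta=\beta_{\Gamma,R}$. Then
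\begin{enumerate}
\item[(a)] $Z_{\Gamma,R}\geq R^{-2d}\abs{G}$;
\item[(b)] $\sum_t\beta(t)\norm{t}_\Gamma\leq 2d(\log R)/R$;
\item[(c)] $\nu*\beta\geq\big(1-2dL(\log R)/R\big)\nu$ pointwise, for every $(\Gamma,L)$-smooth $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the unit circle into at most $7R$ arcs of length at most $1/R$. By the pigeonhole principle there is a set of at least $(7R)^{-d}\abs{G}$ points on which each $\gamma\in\Gamma$ stays in a single arc. Subtracting one of these points from all of them gives as many $t$ with $\norm{t}_\Gamma\leq1/R$. Hence $Z_{\Gamma,R}\geq e^{-1}(7R)^{-d}\abs{G}$, and (a) follows since $7e<20$. By Jensen's inequality,
\[ R\sum_t\beta(t)\norm{t}_\Gamma\leq\log\sum_t\beta(t)e^{R\norm{t}_\Gamma}=\log\frac{\abs{G}}{Z_{\Gamma,R}}\leq2d\log R, \]
which is (b). For (c), average the inequality $\nu(x-t)\geq(1-L\norm{t}_\Gamma)\nu(x)$ against $\beta(t)$.
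\end{proof}

The next lemma takes the place of repeated passage to hyperplanes. What matters is that each step \emph{adds} $1$ to the smoothness parameter, whereas a change of scale would multiply it.

\begin{lemma}[Reweighting]\label{lem:reweight}
Let $\mu$ be a $(\Gamma,L)$-smooth probability measure, let $S\subseteq G$ be non-empty, let $\epsilon>0$, and put $k=\lceil3/\epsilon\rceil$. Then there are a set $\Gamma'\supseteq\Gamma$ with $\abs{\Gamma'}\leq\abs{\Gamma}+k$ and a $(\Gamma',L+k)$-smooth probability measure $\nu$ such that
\[ \nu(S)\geq2\mu(S)\qquad\text{or}\qquad\norm{\widehat{\nu_S}-\widehat\nu}_\infty\leq\epsilon. \]
\end{lemma}

\begin{proof}
Start with $\nu=\mu$. If the second alternative fails, then for some character $\gamma$ and some complex $\omega$ with $\abs{\omega}=1$, the function $\phi=2+\operatorname{Re}(\omega\gamma)$ satisfies $\langle\phi,\nu_S\rangle\geq\langle\phi,\nu\rangle+\epsilon$. We have $1\leq\phi\leq3$, and $\phi$ is $(\{\gamma\},1)$-smooth because
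\[ \phi(x+t)\leq\phi(x)+\abs{\gamma(t)-1}\leq e^{\abs{\gamma(t)-1}}\phi(x). \]
Replace $\nu$ by $\phi\nu/\langle\phi,\nu\rangle$. This adds at most one character, adds $1$ to the smoothness parameter, and multiplies $\nu(S)$ by
\[ \frac{\langle\phi,\nu_S\rangle}{\langle\phi,\nu\rangle}\geq1+\frac\epsilon3. \]
If this happens $k$ times then the first alternative holds, since $(1+\epsilon/3)^k\geq1+k\epsilon/3\geq2$.
\end{proof}

\section{The main argument}\label{sec:main}

\subsection*{Few progressions give a density increment}
The parameter $K$ below is the ratio between consecutive scales. It will be a fixed power of $2/\alpha$.

\begin{proposition}\label{prop:inc}
Let $A\subseteq G$, $\alpha\in(0,1]$ and $L\geq1$. Suppose that $\lambda(A)\geq\alpha$ for some $(\Gamma,L)$-smooth probability measure $\lambda$ with $1\leq\abs{\Gamma}\leq d$. Put $d'=d+25/\alpha$, and let $K\geq2$ satisfy
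\begin{equation}\label{eq:K}
K\geq200\,\alpha^{-1}d'\log(K^4L).
\end{equation}
Then at least one of the following holds.
\begin{enumerate}
\item (Many progressions) $T(A)\geq\frac1{100}\alpha^3(K^2L)^{-4d}\abs{G}^2$.
\item (Density increment) $\lambda'(A)\geq\frac98\alpha$ for some $(\Lambda,K^4L)$-smooth probability measure $\lambda'$ with $\abs{\Lambda}\leq d'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M=\frac98\alpha$ and $\delta=\alpha/100$. By \eqref{eq:K} we have $K\geq5000/\alpha$, and
\begin{equation}\label{eq:delta}
2d'\log R\leq\delta K\qquad\text{whenever }R\leq K^4L.
\end{equation}
Suppose that both conclusions fail. The failure of the second says that
\begin{equation}\label{eq:noinc}
\langle M-1_A,h\rangle>0\qquad\text{for every $(\Lambda,K^4L)$-smooth $h$ with $\abs{\Lambda}\leq d'$.}
\end{equation}

\medskip\noindent\emph{Step 1: a point at which $A$ is dense on two scales.}
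Let
\[ w(x)=e^{-KL\norm{x}_\Gamma},\qquad W=\sum_xw(x)^2,\qquad\beta=w^2/W=\beta_{\Gamma,2KL},\qquad\mu=\beta_{\Gamma,K^2L}. \]
By Lemma \ref{lem:bump}(c) and \eqref{eq:delta}, both $\lambda*\beta$ and $\lambda*\mu$ are at least $(1-\delta)\lambda$. Summing over $A$,
\[ \sum_x\lambda(x)\big(\beta(A-x)+\mu(A-x)\big)\geq2(1-\delta)\alpha\geq\tfrac74M. \]
Neither $T(A)$ nor \eqref{eq:noinc} is affected by translating $A$, and we have no further use for $\lambda$, so we may assume that $\beta(A)+\mu(A)\geq\frac74M$. Each of these two terms is at most $M$ by \eqref{eq:noinc}. Therefore
\begin{equation}\label{eq:two}
\tfrac34M\leq\beta(A)\leq M\qquad\text{and}\qquad\tfrac34M\leq\mu(A).
\end{equation}

\medskip\noindent\emph{Step 2: a convolution that is negative on much of $A$.}
Put $f=1_Aw$ and $u=Mw-f=(M-1_A)w$. By \eqref{eq:two},
\begin{equation}\label{eq:l2}
\sum_xu(x)^2=\big(M^2-2M\beta(A)+\beta(A)\big)W\leq MW.
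\end{equation}
We have $f*f\leq1_A*1_A$ because $w\leq1$, and $w*w\leq W$ by the Cauchy--Schwarz inequality. Since $w$ is even and $(\Gamma,KL)$-smooth,
\[ f*w(2y)=\sum_{x\in A}w(x)w(x-2y)\geq e^{-2KL\norm{y}_\Gamma}\beta(A)W\geq\tfrac34MW\big(1-2KL\norm{y}_\Gamma\big). \]
Expanding $u*u=M^2w*w-2Mf*w+f*f$, we obtain
\[ u*u(2y)\leq\big(E(y)-\tfrac12\big)M^2W,\qquad\text{where}\qquad E(y)=\frac{1_A*1_A(2y)}{M^2W}+3KL\norm{y}_\Gamma. \]
Lemma \ref{lem:bump}(a) shows that $1/W$ and $\max_y\mu(y)$ are both at most $(K^2L)^{2d}/\abs{G}$. Using Lemma \ref{lem:bump}(b), \eqref{eq:delta} and the failure of the first conclusion, we find that
\[ \sum_{y\in A}\mu(y)E(y)\leq\frac{(K^2L)^{4d}\,T(A)}{M^2\abs{G}^2}+3\delta\leq4\delta. \]
Let $S=\{y\in A:E(y)\leq\frac14\}$. Markov's inequality gives $\mu(A\setminus S)\leq16\delta\leq\frac14M$, so
\begin{equation}\label{eq:S}
\mu(S)\geq\tfrac12M\qquad\text{and}\qquad u*u(2y)\leq-\tfrac14M^2W\quad\text{for all }y\in S.
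\end{equation}

\medskip\noindent\emph{Step 3: reweighting the midpoint.}
Apply Lemma \ref{lem:reweight} to $\mu$ and $S$ with $\epsilon=\alpha/8$, so that $k\leq25/\alpha\leq K^2L$. It provides a $(\Gamma',2K^2L)$-smooth probability measure $\nu$, where $\Gamma'\supseteq\Gamma$ and $\abs{\Gamma'}\leq d'$. By \eqref{eq:noinc} and \eqref{eq:S} we have $\nu(S)\leq\nu(A)<M\leq2\mu(S)$, and so $\norm{\widehat{\nu_S}-\widehat\nu}_\infty\leq\alpha/8$.

Let $\tau=\beta_{\Gamma',2K^3L}$ and $\nu'=\nu*\tau*\tau$. Lemma \ref{lem:bump}(c) and \eqref{eq:delta} give $\nu*\tau\geq(1-\delta)\nu$, and hence $\nu'\geq(1-2\delta)\nu$. As $\nu$ and $\nu'$ both have sum $1$, it follows that $\sum_y\abs{\nu'(y)-\nu(y)}\leq4\delta$. Thus
\[ \norm{\widehat{\nu'}-\widehat{\nu_S}}_\infty\leq\tfrac18\alpha+4\delta<\tfrac14M. \]
We now apply \eqref{eq:parseval} with $\sigma=\nu'-\nu_S$. By \eqref{eq:l2} and \eqref{eq:S},
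\begin{equation}\label{eq:neg}
\sum_yu*u(2y)\,\nu'(y)<-\tfrac14M^2W+\tfrac14M\cdot MW=0.
\end{equation}

\medskip\noindent\emph{Step 4: positivity.}
Define
\[ v(x)=\sum_t\tau(t)u(x+2t)=\langle M-1_A,h_x\rangle,\qquad\text{where}\qquad h_x(z)=w(z)\,\tau\big((z-x)/2\big). \]
Let $\Lambda$ consist of the characters $z\mapsto\gamma(z/2)$ with $\gamma\in\Gamma'$. Then $\abs{\Lambda}\leq d'$, and we have $\norm{z/2}_{\Gamma'}=\norm{z}_\Lambda$ and $\norm{z}_\Gamma\leq2\norm{z}_\Lambda$. So $h_x$ is $(\Lambda,2KL+2K^3L)$-smooth, and hence $(\Lambda,K^4L)$-smooth. By \eqref{eq:noinc}, $v$ is positive everywhere. Therefore
\[ \sum_yu*u(2y)\,\nu'(y)=\sum_{y,s,t}\nu(y)\tau(s)\tau(t)\,u*u(2y+2s+2t)=\sum_y\nu(y)\,v*v(2y)>0, \]
which contradicts \eqref{eq:neg}.
\end{proof}

\subsection*{The iteration}
It remains to apply the proposition when no further increment is possible.

\begin{proof}[Proof of Theorem \ref{thm:count}]
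Let $K=(2/\alpha)^{C_0}$, where $C_0$ is a large absolute constant, and for $j\geq0$ put
\[ \alpha_j=(9/8)^j\alpha,\qquad L_j=K^{4j},\qquad d_j=1+\sum_{0\leq i<j}\frac{25}{\alpha_i}\leq\frac{226}{\alpha}. \]
Let $j$ be the largest integer for which $\lambda(A)\geq\alpha_j$ for some $(\Gamma,L_j)$-smooth probability measure $\lambda$ with $1\leq\abs{\Gamma}\leq d_j$. The uniform measure on $G$ shows that $j=0$ has this property, and any $j$ that has it satisfies $\alpha_j\leq1$, so $0\leq j\leq9\log(1/\alpha)$.

Apply Proposition \ref{prop:inc} with $\alpha_j,d_j,L_j$ in place of $\alpha,d,L$. The right-hand side of \eqref{eq:K} is $O(C_0\alpha^{-2}\log^2(2/\alpha))$, which is at most $K$ if $C_0$ is large enough. The second conclusion is excluded by the maximality of $j$. Hence
\[ T(A)\geq\tfrac1{100}\alpha^3K^{-4(4j+2)d_j}\abs{G}^2\geq\exp\big(-C\alpha^{-1}\log^2(2/\alpha)\big)\abs{G}^2.\qedhere \]
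\end{proof}

\section{Concluding remarks}

Bourgain's argument in \cite{Bo99} also uses about $1/\alpha$ characters, but it changes scale after each one, and so ends with $\alpha^{-2}$ in the exponent. In Lemma \ref{lem:reweight} the weights on the two endpoints of the progression are left alone. There is then no need to keep the endpoints and the midpoint compatible until all the characters have been found, and a single smoothing in Step 4 does this for all of them at once.

\subsection*{The shape of the bound}
The exponent in Theorem \ref{thm:count} is a product of three factors. There are $O(1/\alpha)$ characters, there are $O(\log(2/\alpha))$ changes of scale, and each change of scale costs $\log K=O(\log(2/\alpha))$ per character. The first factor arises because \eqref{eq:parseval} requires the Fourier coefficients of $\nu_S$ and $\nu$ to agree to within a small multiple of $\alpha$. This is the same limitation as in Meshulam's argument, and the proof as it stands does not approach the bounds of \cite{KM23}.

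\end{document}
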